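\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IO}{\mathbb{O}}
\newcommand{\Alb}{\mathbb{A}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\Cqc}{C_{\mathrm{qc}}}
\newcommand{\CJ}{C_{\mathrm{J}}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oi}{\mathbf{i}}
\newcommand{\oj}{\mathbf{j}}
\newcommand{\ol}{\mathbf{l}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
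\newtheorem{remarks}[proposition]{Remarks}

\begin{document}

\title{Bell correlations of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L70; 17C40; 81P40}
\keywords{Albert algebra; almost quantum correlation; Bell inequality;
$JB$-algebra; nonlocal game; universal enveloping algebra}

\begin{abstract}
We determine the pairs of $JB$-algebras for which every no-signalling
Bell correlation is a quantum (commuting operator) correlation. They
are the pairs in which at least one algebra is special. In particular,
octonionic quantum mechanics is not quantum at the level of
correlations. Two copies of the Albert algebra violate a quantum Bell
inequality with $51$ two-outcome measurements on each side, and they
win with certainty a finite game for which there is no perfect quantum
strategy. The correlations which achieve this are almost quantum. We
also show that every correlation of $JB$-algebras is a mixture of a
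quantum correlation and correlations of two Albert algebras.
\end{abstract}
\maketitle

\section{Introduction}

$JB$-algebras, the Jordan analogues of the self-adjoint parts of
$C^*$-algebras, are the outcome of the attempt by Jordan, von Neumann
and Wigner \cite{JNW} to found quantum mechanics on the algebra of
observables alone. Those which can be realised as norm closed Jordan
algebras of self-adjoint operators are called \emph{special}, or
\emph{$JC$-algebras}. They include real, complex and quaternionic
quantum mechanics and the spin factors. The single obstruction to
speciality \cite{ASS} is the \emph{Albert algebra} $\Alb$ of hermitian
$3\times3$ matrices over the octonions. It has no realisation by
operators \cite{Albert}, but it supports a consistent theory of states
and measurements, known as octonionic quantum mechanics \cite{GPR}.

Suppose that two separated parties take their observables from
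$JB$-algebras $A$ and $B$. If nothing is asked of their joint
statistics except that probabilities are non-negative and that neither
party can signal to the other, then a joint state is a normalised
bilinear form on $A\times B$ which is non-negative on pairs of positive
elements. A Bell experiment records the values of this form on finitely
many measurements. The problem we address is whether such a table of
probabilities can always be reproduced by ordinary quantum theory.

For complex matrix algebras the answer is yes, by a theorem of Barnum,
Beigi, Boixo, Elliott and Wehner \cite{BBBEW} (see also \cite{Acin}).
Kleinmann, Osborne, Scholz and Werner \cite{KOSW} extended this to
systems which can be embedded in quantum theory, and Garner and M\"uller
\cite{GM} identified these, in finite dimensions, with the special
Jordan algebras. The Albert algebra escapes all of these results. It
is known to respect Tsirelson's bound for the CHSH inequality
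\cite{Niestegge}, and to admit no composite with a non-classical system
within the class of Jordan algebras \cite{BGW}. The recent paper
\cite{CHSHJordan} excludes CHSH violations by operator commuting
observables inside a purely exceptional algebra, and leaves aside
external composites. As far as we know, it has not been decided whether
the Albert algebra gives any correlation that is not quantum. Its
failure to embed does not by itself settle the matter, since a quantum
model of a table of probabilities is not required to depend linearly on
the measurements.

Our purpose is to solve the problem for all $JB$-algebras. We shall
show that the correlations of $A$ and $B$ are all quantum if and only
if one of $A$ and $B$ is special, and that a single Bell inequality, or
a single game, tests for this (Theorem~\ref{MainThm}). The inequality
is explicit (Theorem~\ref{BellThm}). Here `quantum' has its widest
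meaning, in which the two parties use commuting operators on a Hilbert
space of arbitrary dimension. The correlations by which the Albert
algebra passes these tests are nevertheless \emph{almost quantum} in
the sense of Navascu\'es, Guryanova, Hoban and Ac\'in \cite{NGHA}
(Theorem~\ref{AQThm}). They are therefore not excluded by macroscopic
locality, local orthogonality or non-triviality of communication
complexity.

Both directions are questions about enveloping operator algebras. For a
special algebra we reduce to factors and use the canonical involution
of the universal von Neumann algebra, as studied by Hanche-Olsen
\cite{HO}, to carry states over to an algebra of operators. For the
Albert algebra we exhibit eight copies of the real symmetric $3\times3$
matrices whose amalgam has no representation by operators, and we show
that a quantum model would supply one.

Several ingredients of the second argument have a history. The passage
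from perfectly correlated outcomes to operator relations is that of
\cite{PSSTW}. Linear relations between projections were used for
self-testing in \cite{MPS}, and Jordan algebras were used for that
purpose in \cite{CMV}. The contradiction we reach is a finite form of
the classical proof that $\Alb$ is exceptional, arranged along
Reidemeister's closure condition \cite{Reidemeister}. The game is of
the Kochen--Specker type introduced in \cite{HR}, and the compactness
argument which produces it from Gleason's theorem follows an idea of
Pitowsky \cite{Pitowsky}.

Definitions and quoted results are collected in \S\ref{secBackground}.
Special algebras are treated in \S\ref{secSpecial} and the Albert
algebra in \S\ref{secAlbert}. In \S\ref{secAQ} we construct an almost
quantum model from the derivations of $\Alb$. The final section
contains the classification, together with a description of the set of
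all correlations obtainable from $JB$-algebras.

\section{Background}
\label{secBackground}

Our references for Jordan algebras are \cite{HOS} and, in finite
dimensions, \cite{FK}. A \emph{$JB$-algebra} is a real Jordan algebra
$A$ with a complete norm satisfying
\[
\|a\circ b\|\le\|a\|\,\|b\|,\qquad \|a^2\|=\|a\|^2,\qquad
\|a^2\|\le\|a^2+b^2\|.
\]
All $JB$-algebras will be non-zero and unital. We write
$L_ab=a\circ b$ and $U_a=2L_a^2-L_{a^2}$. The map $U_a$ is positive.
Projections $e$ and $f$ are \emph{orthogonal} if $e\circ f=0$, in which
case $L_e$ and $L_f$ commute. A $JBW$-algebra is a $JB$-algebra with a
predual, and a $JW$-algebra is one isomorphic to a weak*-closed Jordan
algebra of self-adjoint operators. A Jordan algebra of self-adjoint
operators is \emph{reversible} if it contains
$a_1\cdots a_n+a_n\cdots a_1$ whenever it contains $a_1,\dots,a_n$.

The structure theory that we need is as follows.

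\begin{theorem}
\label{Facts}
Let $A$ be a $JB$-algebra.
\begin{enumerate}[(a)]
\item The bidual $A^{**}$ is a $JBW$-algebra, whose normal functionals
are the canonical extensions of the elements of $A^*$. It is a
$JW$-algebra if $A$ is special {\rm\cite[\S4.4]{HOS}}.
\item A $JBW$-factor is either a $JW$-algebra or isomorphic to $\Alb$.
If $A$ is not special, there is a homomorphism of $A$ onto $\Alb$
{\rm\cite{ASS}, \cite[\S7.2]{HOS}}.
\item If $A$ is generated by $1$ and two further elements, then $A$ is
special {\rm\cite[7.2.5]{HOS}}.
\item For a $JW$-algebra $M$ there are a von Neumann algebra $W^*(M)$
and an injective unital normal homomorphism
$\iota\colon M\to W^*(M)_{\sa}$ whose range generates $W^*(M)$. There
is a $*$-antiautomorphism $\Phi$ of $W^*(M)$, the canonical involution,
which fixes each point of $\iota(M)$ {\rm\cite[7.1.9]{HOS}}.
\item A weak*-closed Jordan algebra of self-adjoint operators with no
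summand of type $\mathrm{I}_2$ is reversible. The $JBW$-factors of type
$\mathrm{I}_2$ are the spin factors {\rm\cite[5.3.10, 6.1.8]{HOS}}.
\end{enumerate}
\end{theorem}

The Albert algebra $\Alb$ consists of the hermitian $3\times3$ matrices
over the octonions $\IO$, with product $a\circ b=(ab+ba)/2$. Its
diagonal matrix units are denoted by $e_1,e_2,e_3$. For $u\in\IO$ and
$k<l$ we let $u[kl]$ be the matrix with $u$ in position $(k,l)$,
$\bar u$ in position $(l,k)$ and zeros elsewhere. Put
\[
\tau(a)=\tfrac13(a_{11}+a_{22}+a_{33}),\qquad \ip ab=\tau(a\circ b).
\]
This is an inner product, invariant under automorphisms, for which
every $L_a$ is self-adjoint and the positive cone is self-dual
\cite{FK}. Each commutator $[L_a,L_b]$ is a derivation, and the
derivations form a compact simple Lie algebra $\Der(\Alb)$ of dimension
$52$ \cite{CS}.

We turn to correlations. A \emph{scenario} consists of non-empty finite
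sets $X$ and $Y$ of inputs and a non-empty finite set $O$ of outcomes.
A \emph{measurement} in $A$ is a family $(a_i)_{i\in O}$ of positive
elements with sum $1$. It is \emph{sharp} if the $a_i$ are mutually
orthogonal projections.

\begin{definition}
A \emph{joint state} of $JB$-algebras $A$ and $B$ is a bilinear form
$\omega\colon A\times B\to\IR$ with $\omega(1,1)=1$ and
$\omega(a,b)\ge0$ for all $a,b\ge0$. In a given scenario, $C(A,B)$ is
the set of arrays
\[
p(i,j\mid x,y)=\omega(a^x_i,b^y_j),
\]
where $\omega$ is a joint state and $(a^x_i)_i$, $(b^y_j)_j$ are
measurements in $A$ and $B$ for each $x\in X$ and $y\in Y$.
\end{definition}

The set $\Cqc$ of \emph{quantum} correlations consists of the arrays
\begin{equation}
\label{qcModel}
p(i,j\mid x,y)=\ip{S^x_iT^y_j\xi}{\xi},
\end{equation}
where $\xi$ is a unit vector in a complex Hilbert space $H$, the
$(S^x_i)_i$ and $(T^y_j)_j$ are measurements in $\BH_{\sa}$, and every
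$S^x_i$ commutes with every $T^y_j$. It is compact and convex
\cite{Fritz}, and it contains the correlations given by tensor products
of Hilbert spaces.

By self-duality, $(a,b)\mapsto\ip ab$ is a joint state of two copies of
$\Alb$. We shall call it the \emph{tracial} joint state. The set
$C(\Alb,\Alb)$ is compact, because the joint states and the
measurements both form compact sets.

\begin{lemma}
\label{LiftLemma}
If neither $A$ nor $B$ is special, then $C(\Alb,\Alb)\subseteq C(A,B)$
in every scenario.
\end{lemma}

\begin{proof}
By Theorem~\ref{Facts} (b) both algebras map onto $\Alb$. Joint states
pull back along these homomorphisms, so it is enough to lift a
measurement $(a_i)$ along a surjective homomorphism
$\sigma\colon A\to\Alb$. Choose $c_i\ge0$ in $A$ with
$\sigma(c_i)=a_i$, and put $c=\sum c_i$ and $g=\max(c,1)^{-1/2}$. Then
$\sigma(g)=1$, so the positive element $U_gc_i$ lifts $a_i$, and
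$\sum U_gc_i=\min(c,1)$. The positive element $1-\min(c,1)$ lies in
$\ker\sigma$. Adding it to one of the $U_gc_i$ gives the required
measurement.
\end{proof}

The next lemma is standard (compare \cite{PSSTW}).

\begin{lemma}
\label{SyncLemma}
Let $(S_\lambda)$ and $(T_\lambda)$ be families in $\BH_{\sa}$ and let
$\xi\in H$. Suppose that $S_\lambda T_\mu=T_\mu S_\lambda$ and
$S_\lambda\xi=T_\lambda\xi$ for all $\lambda$ and $\mu$. Let
$\mathcal S$ be the unital algebra generated by the $S_\lambda$, and let
$K$ be the closure of $\mathcal S\xi$. Then $K$ is invariant under
$\mathcal S$, and every $R\in\mathcal S$ with $R\xi=0$ vanishes on $K$.
\end{lemma}

\begin{proof}
Invariance is clear. By induction on $n$ we have
$S_{\lambda_1}\cdots S_{\lambda_n}\xi=T_{\lambda_n}\cdots
T_{\lambda_1}\xi$. Hence
$RS_{\lambda_1}\cdots S_{\lambda_n}\xi=T_{\lambda_n}\cdots
T_{\lambda_1}R\xi=0$.
\end{proof}

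\section{Special algebras}
\label{secSpecial}

In this section the scenario is fixed, and only the algebra of the
first party will matter. An \emph{assemblage} on $A$ is a family
$(\varphi^y_j)$ of positive functionals such that
$\varphi=\sum_j\varphi^y_j$ is a state which does not depend on $y$. Let
$D(A)$ be the set of arrays
\[
p(i,j\mid x,y)=\varphi^y_j(a^x_i)
\]
given by an assemblage on $A$ and measurements in $A$. Taking
$\varphi^y_j=\omega(\,\cdot\,,b^y_j)$ we see that
\begin{equation}
\label{CinD}
C(A,B)\subseteq D(A)\quad\text{for every }B.
\end{equation}

We begin with the argument of \cite{BBBEW}, in $C^*$-algebraic form.

\begin{lemma}
\label{CstarLemma}
If $\mathfrak A$ is a unital $C^*$-algebra, then
$D(\mathfrak A_{\sa})\subseteq\Cqc$.
\end{lemma}

\begin{proof}
Given an assemblage, let $(\pi,H,\xi)$ be the GNS representation of
$\varphi$. Since $0\le\varphi^y_j\le\varphi$, there is a unique operator
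$T^y_j$ in $\pi(\mathfrak A)'$ with
$\varphi^y_j(a)=\ip{\pi(a)T^y_j\xi}{\xi}$ for all $a$, and $T^y_j\ge0$.
Uniqueness gives $\sum_jT^y_j=1$. Now take $S^x_i=\pi(a^x_i)$ in
\eqref{qcModel}.
\end{proof}

It is not enough to embed a special algebra in a $C^*$-algebra and to
extend each $\varphi^y_j$ separately, for the sums of the extensions
may then depend on $y$. For factors, a positive projection extends all
of them at once. The two projections below are familiar from
\cite{HO} and \cite{ES}.

\begin{proposition}
\label{FactorProp}
Let $M$ be a $JW$-factor. There are a unital $C^*$-algebra
$\mathfrak A$ and unital positive maps
$\iota\colon M\to\mathfrak A_{\sa}$ and
$P\colon\mathfrak A_{\sa}\to M$ with $P\iota=\id$. Consequently
$D(M)\subseteq\Cqc$.
\end{proposition}

\begin{proof}
Suppose first that $M$ is not a spin factor. Let
$\mathfrak A=W^*(M)$, with $\iota$ and $\Phi$ as in
Theorem~\ref{Facts} (d). By Theorem~\ref{Facts} (e), $\iota(M)$ is
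reversible. Thus $w+\Phi(w)\in\iota(M)$ for every product $w$ of
elements of $\iota(M)$. These products span a weak*-dense subspace of
$\mathfrak A$, the map $\Phi$ is normal, and $\iota(M)+i\iota(M)$ is
weak*-closed. So the unital positive map $(\id+\Phi)/2$ carries
$\mathfrak A_{\sa}$ into $\iota(M)$, and we put
$P=\iota^{-1}(\id+\Phi)/2$.

Now let $M=\IR1\oplus N$ be a spin factor, where $N$ is a real Hilbert
space and $u\circ v=\ip uv1$ for $u,v\in N$. The positive cone is
self-dual for the inner product
$\ip{\lambda1+u}{\mu1+v}=\lambda\mu+\ip uv$. Let $\iota$ be the
embedding of $M$ in the Clifford $C^*$-algebra $\mathfrak A$ of $N$,
which has a tracial state $\tr$ vanishing on $\iota(N)$
\cite[\S6.2]{HOS}. Then $\tr(\iota(a)\iota(b))=\ip ab$. Define $P$ by
\[
\ip{P(z)}{a}=\tr(z\iota(a))\qquad(z\in\mathfrak A_{\sa},\ a\in M).
\]
Then $P\iota=\id$. The right hand side is non-negative when $z$ and $a$
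are positive, so that $P$ is positive by self-duality.

In either case, an assemblage $(\varphi^y_j)$ and measurements
$(a^x_i)$ for $M$ give the same array as the assemblage
$(\varphi^y_j\circ P)$ and the measurements $(\iota(a^x_i))$ for
$\mathfrak A_{\sa}$. The last statement follows from
Lemma~\ref{CstarLemma}.
\end{proof}

\begin{lemma}
\label{AlbertD}
$D(\Alb)=C(\Alb,\Alb)$.
\end{lemma}

\begin{proof}
An assemblage on $\Alb$ has the form
$\varphi^y_j=\ip{\,\cdot\,}{\rho^y_j}$, where $\rho^y_j\ge0$ and
$\rho=\sum_j\rho^y_j$ is independent of $y$, with $\tau(\rho)=1$. Let
$e$ be the range projection of $\rho$, let $g=\rho^{1/2}$, and let $h$
be the inverse of $g$ in $U_e\Alb$. Put $b^y_j=U_h\rho^y_j$, and add
$1-e$ to one of these elements for each $y$. The result is a
measurement. Since $0\le\rho^y_j\le\rho$, we have
$U_gb^y_j=U_e\rho^y_j=\rho^y_j$. The assemblage therefore comes from
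the joint state $\omega(a,b)=\ip a{U_gb}$. The reverse inclusion is
\eqref{CinD}.
\end{proof}

\begin{theorem}
\label{SpecialThm}
For every $JB$-algebra $A$,
\[
D(A)\subseteq\conv\big(\Cqc\cup C(\Alb,\Alb)\big).
\]
If $A$ is special, then $D(A)\subseteq\Cqc$.
\end{theorem}

\begin{proof}
Fix measurements $(a^x_i)$ in $A$. The assemblages on $A$ form a
weak*-compact convex set, on which the resulting array is a continuous
affine function. The right hand sides of both inclusions are compact
and convex. By the Krein--Milman theorem we need only consider an
extreme assemblage $(\varphi^y_j)$.

Regard the $\varphi^y_j$ as normal functionals on $A^{**}$, and let $z$
be the least central projection with $\varphi(z)=1$. Each $\varphi^y_j$
vanishes on $(1-z)\circ A^{**}$. Suppose that $z=z_1+z_2$ for non-zero
central projections $z_1$ and $z_2$. Then $\varphi(z_k)>0$ for $k=1,2$,
and the functionals
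\[
a\mapsto\varphi^y_j(z_k\circ a)/\varphi(z_k)
\]
form an assemblage for each $k$. These two assemblages are distinct, as
their values at $z_1$ show, and $(\varphi^y_j)$ is a proper convex
combination of them. This contradicts extremality.

Hence $M=z\circ A^{**}$ is a $JBW$-factor. Using the measurements
$(z\circ a^x_i)$ we see that our array lies in $D(M)$. By
Theorem~\ref{Facts} (a) and (b), $M$ is a $JW$-factor or is isomorphic
to $\Alb$, and it is a $JW$-factor when $A$ is special.
Proposition~\ref{FactorProp} and Lemma~\ref{AlbertD} complete the
proof.
\end{proof}

\section{The Albert algebra}
\label{secAlbert}

We shall isolate a finite part of $\Alb$ which already has no
representation by operators, and then detect it in two ways.

\subsection*{Eight real subalgebras}

Let $u$ and $v$ be unit octonions. The alternative laws give
$\bar u(uv)=v$ and $(uv)\bar v=u$. Writing $f=u[12]$, $g=v[23]$ and
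$h=(uv)[13]$, we obtain by matrix multiplication
\begin{equation}
\label{Table}
\begin{aligned}
f^2&=e_1+e_2,& g^2&=e_2+e_3,& h^2&=e_1+e_3,\\
2f\circ g&=h,& 2f\circ h&=g,& 2g\circ h&=f.
\end{aligned}
\end{equation}
It follows that the real linear span $J_{(u,v)}$ of
$e_1,e_2,e_3,f,g,h$ is a unital subalgebra of $\Alb$. It is isomorphic
to the algebra $J_{(1,1)}$ of real symmetric $3\times3$ matrices, by
the map which fixes the $e_k$ and sends $f,g,h$ to $1[12]$, $1[23]$,
$1[13]$. The elements
\begin{gather*}
q(u)=\tfrac12\big(e_1+e_2+u[12]\big),\qquad
r(v)=\tfrac12\big(e_2+e_3+v[23]\big),\\
s(u,v)=\tfrac13\big(1+u[12]+v[23]+(uv)[13]\big)
\end{gather*}
are minimal projections. Let $\mathcal P_{(u,v)}$ consist of the eleven
projections
\[
e_1,\quad e_2,\quad e_3,\quad q(\pm u),\quad r(\pm v),\quad
s(\pm u,\pm v),
\]
the signs being independent. They span $J_{(u,v)}$. In the real model
they correspond to eleven of the thirteen rays of Yu and Oh \cite{YO}.

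Fix standard generators $\oi,\oj,\ol$ of $\IO$, so that
$\oi(\oj\ol)=-(\oi\oj)\ol$, and let $\Pi$ be the set of the following
eight pairs:
\begin{equation}
\label{Pairs}
\begin{array}{cccc}
(1,\oj),&(\oi,\oj),&(1,\oj\ol),&(\oi,\oj\ol),\\[2pt]
(\oj,1),&(\oi\oj,1),&(\oj,\ol),&(\oi\oj,\ol).
\end{array}
\end{equation}
In each of the first three columns the two pairs have the same product.
In the last column the products have opposite signs. Put
$\mathcal P=\bigcup_{t\in\Pi}\mathcal P_t$. There are four first
coordinates and four second coordinates in \eqref{Pairs}, so
$\mathcal P$ has $3+8+8+32=51$ elements.

\begin{proposition}
\label{NoRep}
Let $H$ be a Hilbert space. For each $t\in\Pi$, let
$\pi_t\colon J_t\to\BH_{\sa}$ be a unital linear map which sends the
elements of $\mathcal P_t$ to projections. Suppose that $\pi_t$ and
$\pi_{t'}$ agree on $J_t\cap J_{t'}$ for all $t$ and $t'$. Then
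$H=\{0\}$.
\end{proposition}

\begin{proof}
The projections $E_k=\pi_t(e_k)$ do not depend on $t$. Their sum is
$1$, so they are mutually orthogonal. Fix $t=(u,v)\in\Pi$ and put
\[
F=\pi_t(u[12]),\qquad G=\pi_t(v[23]),\qquad Z=\pi_t((uv)[13]).
\]
The projections $\pi_t(q(u))$ and $\pi_t(q(-u))$ have sum $E_1+E_2$, so
they are orthogonal, and their difference is $F$. Together with the
same argument for $r(\pm v)$, this gives
\[
F^2=E_1+E_2,\qquad G^2=E_2+E_3.
\]
For $\varepsilon,\eta\in\{1,-1\}$ let
$R=\varepsilon F+\eta G+\varepsilon\eta Z$. Then
$(1+R)/3=\pi_t(s(\varepsilon u,\eta v))$ is a projection, which means
that $R^2=R+2$. Comparing the coefficients of $1$, $\varepsilon$,
$\eta$ and $\varepsilon\eta$ in these four equations, we find
\begin{equation}
\label{OpRel}
\begin{gathered}
F^2+G^2+Z^2=2,\\
GZ+ZG=F,\qquad FZ+ZF=G,\qquad FG+GF=Z.
\end{gathered}
\end{equation}
In particular $Z^2=E_1+E_3$. Since $F$, $G$ and $Z$ are self-adjoint,
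the values of their squares imply
\[
FE_3=GE_1=ZE_2=0.
\]
The second equation of \eqref{OpRel} now yields $E_1FE_1=E_2FE_2=0$,
and the third yields $E_2GE_2=E_3GE_3=0$. Thus
\[
F=V_u+V_u^*,\qquad G=W_v+W_v^*,
\]
where $V_u=E_1FE_2$ and $W_v=E_2GE_3$. By the compatibility of the maps
$\pi_t$, the operator $V_u$ depends only on $u$, and $W_v$ only on $v$.
From the values of $F^2$ and $G^2$ we get
\begin{equation}
\label{Isom}
V_uV_u^*=E_1,\qquad V_u^*V_u=E_2=W_vW_v^*,\qquad W_v^*W_v=E_3.
\end{equation}
The last equation of \eqref{OpRel} gives
\[
V_uW_v=E_1\,\pi_t\big((uv)[13]\big)\,E_3.
\]
Using compatibility again, the four columns of \eqref{Pairs} show that
\begin{equation}
\label{Cube}
\begin{aligned}
V_1W_{\oj}&=V_{\oj}W_1,& V_{\oi}W_{\oj}&=V_{\oi\oj}W_1,\\
V_1W_{\oj\ol}&=V_{\oj}W_{\ol},&
V_{\oi}W_{\oj\ol}&=-V_{\oi\oj}W_{\ol}.
\end{aligned}
\end{equation}
By \eqref{Isom}, the first three of these equations give in turn
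\[
W_{\oj}=V_1^*V_{\oj}W_1,\qquad
V_{\oi\oj}=V_{\oi}W_{\oj}W_1^*=V_{\oi}V_1^*V_{\oj},\qquad
W_{\oj\ol}=V_1^*V_{\oj}W_{\ol}.
\]
Therefore
$V_{\oi}W_{\oj\ol}=V_{\oi}V_1^*V_{\oj}W_{\ol}=V_{\oi\oj}W_{\ol}$.
Comparison with the fourth equation of \eqref{Cube} shows that
$V_{\oi\oj}W_{\ol}=0$. Multiplying on the left by $V_{\oi\oj}^*$ we
obtain $W_{\ol}=0$. By \eqref{Isom} it follows that $E_2=E_3=0$, then
that $V_1=0$, and finally that $E_1=0$. Hence the identity operator on
$H$ is zero.
\end{proof}

\subsection*{A Bell inequality}

Consider the scenario with $X=Y=\mathcal P$ and $O=\{0,1\}$. Put
$\mathcal P^+=\mathcal P\cup\{1\}\subset\Alb$, and let $N=(N_{fg})$ be
the matrix of the orthogonal projection of $\IR^{\mathcal P^+}$ onto the
space of linear relations
\[
\Big\{c\in\IR^{\mathcal P^+}:\sum_{f\in\mathcal P^+}c_f\,f=0
\text{ in }\Alb\Big\}.
\]
This is a $52\times52$ matrix with rational entries. For a correlation
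$p$ and for $f,g\in\mathcal P$, put $m(f,g)=p(1,1\mid f,g)$. Let
$m(f,1)$ be the probability that the first party obtains the outcome
$1$ on input $f$, define $m(1,g)$ in the same way for the second party,
and put $m(1,1)=1$. Our Bell functional is
\begin{equation}
\label{BellFunctional}
I(p)=\sum_{f\in\mathcal P}\big(p(0,1\mid f,f)+p(1,0\mid f,f)\big)
+\sum_{f,g\in\mathcal P^+}N_{fg}\,m(f,g).
\end{equation}

\begin{theorem}
\label{BellThm}
There is a $\delta>0$ such that $I(p)\ge\delta$ for every $p\in\Cqc$.
On the other hand, $I(p)=0$ for the correlation $p\in C(\Alb,\Alb)$
given by the tracial joint state when each party, on input $f$, uses
the sharp measurement $a_0=1-f$, $a_1=f$.
\end{theorem}

\begin{proof}
For the stated element of $C(\Alb,\Alb)$, the first sum in
\eqref{BellFunctional} vanishes because $f\circ(1-f)=0$. Also
$m(f,g)=\ip fg$ for all $f,g\in\mathcal P^+$. Each row of $N$ is a
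linear relation, so the second sum vanishes too.

Now let $p$ have the form \eqref{qcModel}. Write $S_f$ and $T_f$ for
the operators of the outcome $1$ on input $f\in\mathcal P$, and put
$S_1=T_1=1$. Define vectors $\eta=(S_f\xi)_f$ and $\zeta=(T_f\xi)_f$ in
the direct sum of $52$ copies of $H$, on which $N$ acts as an
orthogonal projection. The first sum in \eqref{BellFunctional} equals
\begin{multline*}
\sum_f\ip{(S_f+T_f-2S_fT_f)\xi}{\xi}\\
=\|\eta-\zeta\|^2+\sum_f\ip{(S_f-S_f^2+T_f-T_f^2)\xi}{\xi}.
\end{multline*}
The second is the real number
\[
\ip{N\eta}{N\zeta}
=\tfrac12\big(\|N\eta\|^2+\|N\zeta\|^2-\|N(\eta-\zeta)\|^2\big).
\]
Since $\|N(\eta-\zeta)\|\le\|\eta-\zeta\|$ and $T_f-T_f^2\ge0$, we have
\[
I(p)\ge\tfrac12\|N\eta\|^2+\tfrac12\|\eta-\zeta\|^2
+\sum_f\ip{(S_f-S_f^2)\xi}{\xi}.
\]
Every term on the right is non-negative.

Suppose that $I(p)=0$. Then $S_f\xi=T_f\xi$ and $(S_f-S_f^2)\xi=0$ for
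each $f$. Moreover $N\eta=0$, so that $\sum c_fS_f\xi=0$ for every
linear relation $c$. Let $K$ be the subspace of Lemma~\ref{SyncLemma},
which contains $\xi$. That lemma shows that the restrictions $S_f|_K$
are projections and satisfy every linear relation among the elements of
$\mathcal P^+$. So $f\mapsto S_f|_K$ extends to a unital linear map on
the span of $\mathcal P^+$. Its restrictions to the algebras $J_t$
contradict Proposition~\ref{NoRep}.

Thus $I>0$ on $\Cqc$, and the compactness of $\Cqc$ provides $\delta$.
\end{proof}

\subsection*{A game}

By a \emph{frame} we mean a set of three mutually orthogonal non-zero
projections in $\Alb$ with sum $1$. A non-empty finite set $\mathcal F$
of frames defines the following game. The two parties receive frames
$F$ and $G$, chosen independently and uniformly from $\mathcal F$. They
answer with projections $f\in F$ and $g\in G$, and they lose if $f$ and
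$g$ are orthogonal. Numbering the members of each frame, we regard a
strategy as a correlation in a scenario with three outcomes. It is
\emph{perfect} if $p(f,g\mid F,G)=0$ whenever $f\circ g=0$.

\begin{theorem}
\label{GameThm}
There is a finite set $\mathcal F$ of frames whose game has a perfect
strategy in $C(\Alb,\Alb)$, while the winning probabilities of the
strategies in $\Cqc$ are bounded away from $1$.
\end{theorem}

\begin{proof}
For any $\mathcal F$, the strategy $p(f,g\mid F,G)=\ip fg$ is perfect.
It is given by the tracial joint state and sharp measurements.

Let $\mathcal F_\infty$ be the set of frames contained in one of the
algebras $J_t$, $t\in\Pi$. As $\Cqc$ is compact, it suffices to find a
finite $\mathcal F\subset\mathcal F_\infty$ with no perfect quantum
strategy. Suppose there is none.

Fix a non-empty finite $\mathcal F\subset\mathcal F_\infty$ and a
perfect strategy of the form \eqref{qcModel}. When $f\circ g=0$, the
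positive operator $S^F_fT^G_g$ has zero expectation in $\xi$, and so
annihilates $\xi$. If $f\in F\cap G$, then $f$ is orthogonal to the
other members of $F$ and of $G$. Summing over $G$, and then over $F$,
we get
\[
S^F_f\xi=S^F_fT^G_f\xi=T^G_f\xi.
\]
The case $G=F$ gives $S^F_f\xi=T^F_f\xi$ and $(S^F_f)^2\xi=S^F_f\xi$,
and the general case then gives $S^F_f\xi=S^G_f\xi$. By
Lemma~\ref{SyncLemma} there is a non-zero invariant subspace
$K_{\mathcal F}$ on which $S^F_f$ restricts to a projection
$\pi_{\mathcal F}(f)$ that does not depend on $F$. These projections
have sum $1$ over each frame in $\mathcal F$. Put
$\pi_{\mathcal F}(f)=0$ if $f$ lies in no frame of $\mathcal F$.

Direct the sets $\mathcal F$ by inclusion. Form the quotient of
$\prod_{\mathcal F}\mathcal B(K_{\mathcal F})$ by the ideal of nets
tending to zero in norm. This is a non-zero unital $C^*$-algebra, which
we represent faithfully and unitally on a Hilbert space $K\ne\{0\}$.
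For a minimal projection $f$ of any $J_t$, let $\pi(f)\in\mathcal B(K)$
be the image of the net $(\pi_{\mathcal F}(f))$. The $\pi(f)$ are
projections, and they have sum $1$ over every frame in
$\mathcal F_\infty$.

We now apply Gleason's theorem \cite{Gleason} in the following form: a
non-negative function on the rank one projections of $\IR^3$, whose sum
over an orthonormal basis is independent of the basis, is the
restriction of a linear functional on the symmetric matrices. For each
$t\in\Pi$ and each $\kappa\in K$, it applies to the function
$f\mapsto\ip{\pi(f)\kappa}{\kappa}$ on the minimal projections of
$J_t$. Hence $\pi$ preserves all linear relations between these
projections, and extends to a unital linear map
$\pi_t\colon J_t\to\mathcal B(K)_{\sa}$.

For $t=(u,v)$, the space $J_t\cap J_{t'}$ is spanned by $e_1,e_2,e_3$
and those of $u[12]$, $v[23]$, $(uv)[13]$ which lie in $J_{t'}$. Any
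such element $w[kl]$ is the difference of the two projections
$(e_k+e_l\pm w[kl])/2$, which are minimal in both algebras. So $\pi_t$
and $\pi_{t'}$ agree on $J_t\cap J_{t'}$, and
Proposition~\ref{NoRep} gives a contradiction.
\end{proof}

\section{Almost quantum correlations}
\label{secAQ}

A correlation is \emph{almost quantum} \cite{NGHA} if it has the form
\eqref{qcModel} for sharp measurements which, instead of commuting,
satisfy only
\[
S^x_iT^y_j\xi=T^y_jS^x_i\xi\qquad\text{for all }x,y,i,j.
\]
To construct such a model we need a vector to stand in for the product
$ab$ of two elements of $\Alb$. We shall use the Jordan product for its
symmetric part and a derivation for its antisymmetric part. The inner
product involved is the classical one on the structure algebra (see
\cite{Satake}). We include the short proof that it is positive.

\begin{lemma}
\label{FormLemma}
There is an inner product on $\Der(\Alb)$ such that
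\begin{equation}
\label{DerForm}
\ip{[L_a,L_b]}{[L_c,L_d]}=\ip{a\circ c}{b\circ d}-\ip{a\circ d}{b\circ c}
\end{equation}
for all $a,b,c,d\in\Alb$.
\end{lemma}

\begin{proof}
The right hand side of \eqref{DerForm} equals $\ip{[L_a,L_b]d}{c}$, and
it is unchanged when the pairs $(a,b)$ and $(c,d)$ are exchanged. It
therefore defines a symmetric bilinear form on the span $\mathfrak d$
of the commutators $[L_a,L_b]$. Both $\mathfrak d$ and the form are
invariant under the automorphisms of $\Alb$. For $a=c=e_1-e_2$ and
$b=d=1[12]$ we have $a\circ b=0$ and $a^2=b^2=e_1+e_2$, so the form
takes the value $2/3$. Thus $\mathfrak d$ is a non-zero ideal of
$\Der(\Alb)$, and is the whole algebra by simplicity. An invariant
symmetric form on a compact simple Lie algebra is a multiple of the
Killing form, which is definite. Since our form takes a positive value
on the diagonal, it is positive definite.
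\end{proof}

\begin{theorem}
\label{AQThm}
Every correlation given by the tracial joint state and sharp
measurements in $\Alb$ is almost quantum, with a model of dimension
$79$. In particular, this holds for the correlations in
Theorems~\ref{BellThm} and~\ref{GameThm}.
\end{theorem}

\begin{proof}
Let $H$ be the orthogonal sum $\Alb\oplus\Der(\Alb)$, of dimension
$27+52$, and define a bilinear map $\theta\colon\Alb\times\Alb\to H$ by
\[
\theta(a,b)=(a\circ b,\,[L_a,L_b]).
\]
By Lemma~\ref{FormLemma},
\[
\ip{\theta(a,b)}{\theta(c,d)}
=\ip{a\circ b}{c\circ d}+\ip{a\circ c}{b\circ d}-\ip{a\circ d}{b\circ c}.
\]
If $a$ and $c$ are orthogonal projections, then the middle term is zero
and the other two combine to $\ip{[L_c,L_a]b}{d}=0$. If $b$ and $d$ are
orthogonal projections, then again the middle term is zero, and the
other two combine to $\ip{[L_d,L_b]a}{c}=0$.

Let $(a_i)$ be a sharp measurement. We have just seen that the
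subspaces $\theta(a_i,\Alb)$ are mutually orthogonal. Let $S_i$ be the
projection onto $\theta(a_i,\Alb)$, and add to one of the $S_i$ the
projection onto the orthogonal complement of the sum of these
subspaces. Then $(S_i)$ is a sharp measurement on $H$. As
$\theta(1,b)=\sum_i\theta(a_i,b)$, we have
\[
S_i\,\theta(1,b)=\theta(a_i,b)\qquad(b\in\Alb).
\]
In the same way, a sharp measurement $(b_j)$ gives a sharp measurement
$(T_j)$ on $H$ with $T_j\,\theta(a,1)=\theta(a,b_j)$ for all
$a\in\Alb$. For the unit vector $\xi=\theta(1,1)=(1,0)$ it follows that
\[
S_iT_j\xi=\theta(a_i,b_j)=T_jS_i\xi,\qquad
\ip{S_iT_j\xi}{\xi}=\tau(a_i\circ b_j).
\]
We carry this out for each input and complexify $H$.
\end{proof}

\section{Jordan correlations}
\label{secJordan}

We can now give the classification. Let $I$ and $\delta$ be as in
Theorem~\ref{BellThm}, and let $\mathcal F$ be as in
Theorem~\ref{GameThm}. None of these depends on the algebras being
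tested.

\begin{theorem}
\label{MainThm}
The following are equivalent for $JB$-algebras $A$ and $B$.
\begin{enumerate}[(a)]
\item At least one of $A$ and $B$ is special.
\item $C(A,B)\subseteq\Cqc$ in every scenario.
\item $I(p)\ge\delta$ for all $p\in C(A,B)$ in the scenario of
Theorem~\ref{BellThm}.
\item The game of $\mathcal F$ has no perfect strategy in $C(A,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Exchanging the parties if necessary, we may suppose that
$A$ is special. Then (b) follows from \eqref{CinD} and
Theorem~\ref{SpecialThm}. By Theorems~\ref{BellThm} and~\ref{GameThm},
(b) implies both (c) and (d). If (a) fails, then
$C(\Alb,\Alb)\subseteq C(A,B)$ by Lemma~\ref{LiftLemma}, and the same
two theorems show that (c) and (d) both fail.
\end{proof}

Taking $B=A$ gives an operational characterisation of speciality: a
$JB$-algebra is a $JC$-algebra precisely when two copies of it satisfy
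the inequality $I\ge\delta$.

In a given scenario, let $\CJ$ be the union of the sets $C(A,B)$ over
all pairs of $JB$-algebras. One pair accounts for everything in $\CJ$
that is not quantum.

\begin{theorem}
\label{CJThm}
In every scenario,
\[
\CJ=\conv\big(\Cqc\cup C(\Alb,\Alb)\big).
\]
In particular $\CJ$ is compact and convex. It strictly contains $\Cqc$
when each party has $51$ inputs and two outcomes.
\end{theorem}

\begin{proof}
One inclusion is given by \eqref{CinD} and Theorem~\ref{SpecialThm}.
For the other, note that a correlation \eqref{qcModel} lies in
$C(A,B)$, where $A$ and $B$ are the self-adjoint parts of the
$C^*$-algebras generated by the two families of measurements. Also,
convex combinations of elements of $C(A_1,B_1)$ and $C(A_2,B_2)$ lie in
$C(A_1\oplus A_2,B_1\oplus B_2)$, so that $\CJ$ is convex. The last
statement is Theorem~\ref{BellThm}.
\end{proof}

Finally, we explain why the simplest Bell experiments do not reveal the
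difference. The following extends the validity of Tsirelson's CHSH
bound for Jordan algebras \cite{Niestegge} to every inequality in which
one party has two two-outcome measurements.

\begin{corollary}
\label{TwoInputs}
Let $p\in C(A,B)$ be realised with only two measurements in $A$, each
of which is sharp or has two outcomes. Then $p\in\Cqc$.
\end{corollary}

\begin{proof}
Each of the two measurements lies in a subalgebra generated by $1$ and
a single element. So both lie in a $JB$-subalgebra $A_0$ generated by
$1$ and two elements, which is special by Theorem~\ref{Facts} (c).
Restricting the joint state to $A_0\times B$, we have
$p\in C(A_0,B)\subseteq\Cqc$.
\end{proof}

\begin{remarks}
With two inputs and two outcomes for each party there are almost
quantum correlations which are not quantum \cite{NGHA}. By
Corollary~\ref{TwoInputs} they do not belong to $\CJ$. Thus $\CJ$
contains some, but not all, of the almost quantum correlations lying
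outside $\Cqc$. Theorem~\ref{AQThm} covers only the tracial joint state
and sharp measurements, and we do not know whether every element of
$C(\Alb,\Alb)$ is almost quantum.

The constant $\delta$ and the set $\mathcal F$ were obtained by
compactness. We have not estimated the former or the size of the
latter, and we do not claim that $51$ is the least number of inputs for
which $\CJ\ne\Cqc$.
\end{remarks}

\end{document}
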